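# OPTIMAL SAMPLING PLANS FOR PRINCIPAL COMPONENT VARIANCES OF FUNCTIONAL AND LONGITUDINAL DATA, WITHOUT SMOOTHNESS

Claude

*Autonomous unpublished manuscript*

Theory for functional principal component analysis usually takes the observation times as given, and relies on smoothness to combine information across subjects. We ask what can be achieved when the times may be chosen and no smoothness is available. Suppose that $n$ subjects are each observed $m$ times, with noise, on an arbitrary domain. We show that the minimax rate for estimating the eigenvalues of the covariance, over all sampling plans and all estimators, is $n^{-1/2}+(nm^2)^{-1/3}$, up to a logarithmic factor in the second term. Thus the whole spectrum is root-$n$ estimable when $m$ slightly exceeds $n^{1/4}$, and under no plan when $m=o(n^{1/4})$. More precisely, one estimator attains the error $(\theta+m^{-1})(n\theta)^{-1/2}$, up to a power of $\log(e/\theta)$, at every eigenvalue $\theta$ simultaneously. We give a matching lower bound whenever $m\le n^{1/4}$ or $\theta\ge n^{-1/2}$. No continuity, eigenvalue spacing or eigenvalue decay is assumed. The optimal plan makes subjects share observation times. In contrast, independent random times do not permit uniformly consistent estimation for any $m$, and a common grid needs $m$ of order $n$ for root-$n$ accuracy.

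## 1. Introduction.

1.1. *Smoothness and the sampling plan.* A subject who is observed only a few times reveals little about a covariance function, so information must be combined across subjects. When observation times are random, no two subjects are seen at the same time, and their data are connected only through smoothness. When the times form a common grid, smoothness is needed to account for the rest of the domain.

Hall, Müller and Wang [7] asked how the sampling plan affects principal component analysis. For twice differentiable curves observed at random times, they showed that a fixed, simple eigenvalue can be estimated root-$n$ consistently from two observations per subject. They also showed that discrete observation is asymptotically harmless when the number $m$ of observations per subject is of larger order than $n^{1/4}$.

It is natural to ask which parts of this picture are due to smoothness, and which would persist under the best possible plan. The question matters when curves are rough, when the domain has high dimension, and when it has no useful geometry, as with a large bank of test items. In each case the eigenvalues $\theta_1\ge\theta_2\ge\cdots$ remain meaningful, and they indicate how many components are needed.

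We answer the question for eigenvalues, assuming only bounds on the moments of single observations. The governing quantity is

$$r(\theta)=\frac{\theta+m^{-1}}{(n\theta)^{1/2}}=\Big(\frac{\theta}{n}\Big)^{1/2}+\frac{1}{(\theta nm^2)^{1/2}}.\tag{1.1}$$

We construct a plan, and an estimator, whose error at each $\theta_j$ is at most $\min\{\theta_j,r(\theta_j)\}$, up to a power of $\log(e/\theta_j)$. In particular, each fixed positive eigenvalue is root-$n$ estimable from two observations per subject.

We also prove a lower bound that applies to every plan. It shows that root-$n$ accuracy cannot hold uniformly unless $m$ is at least of order $n^{1/4}$. For bounded $m$ the best uniform rate is $n^{-1/3}$, up to logarithms, even for $\theta_1$ alone.

Earlier theory concerns smooth processes under the two conventional plans. Phase transitions for the mean were found by Cai and Yuan [4]. Principal components of diverging index were treated by Zhou, Wei and Yao [21], and Yan and Yao [20] obtained minimax rates for eigenfunctions and principal subspaces. For eigenvalues on a common grid, Holzmann and Wilk [8] proved the minimax rate $\max(m^{-s},n^{-1/2})$ under Hölder smoothness $s$. For random times, Chang and Hu [5] showed that smoothness $1/4$ suffices for root-$n$ estimation of a fixed positive eigenvalue. Optimal times for recovering individual trajectories were studied by Ji and Müller [9].

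The closest work without smoothness concerns matrices whose entries can be read exactly; see Koltchinskii and Giné [10] and Bhattacharjee et al. [2]. There, about $\epsilon^{-3}$ entries suffice to approximate the normalized spectrum of a bounded positive semidefinite matrix to within $\epsilon$ [3, 17]. In our problem an entry is seen only through noisy products, and the products from one subject are dependent. Subspace learning from a few coordinates per observation, in finite dimension, was studied by Gonen et al. [6]. The sources of our techniques are identified in Section 3.2.

## 2. Functional PCA under linked sampling.

2.1. *Model.* Let $\nu$ be a probability measure on a measurable space $\mathscr I$, whose points we call *sites*. Let $X$ be a jointly measurable random function on $\mathscr I$, with mean $\mu$ and covariance $\psi$. Write $\theta_1\ge\theta_2\ge\cdots\ge0$ for the eigenvalues of the operator on $L_2(\nu)$ with kernel $\psi$. We observe

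$$Y_{ij}=X_i(T_{ij})+\varepsilon_{ij},\qquad 1\le i\le n,\quad 1\le j\le m,\tag{2.1}$$

where $m\ge2$. The $X_i$ are independent copies of $X$. The errors are independent copies of a zero-mean variable $\varepsilon$, and are independent of the $X_i$.

A *sampling plan* is any joint distribution for the array $(T_{ij})$, which is drawn independently of the curves and errors. A site may be visited repeatedly, each visit having its own error. Estimators may use the data and any randomization involved in the plan.

Put $\phi_t=X(t)-\mu(t)$. Let $H$ be the closed span of the $\phi_t$ in $L_2(P)$, assumed separable. The operator

$$\Sigma=\int\phi_t\otimes\phi_t\,\nu(dt)$$

on $H$ has the same nonzero eigenvalues as $\psi$. Indeed, the two operators are $J^*J$ and $JJ^*$, where $(Jf)(t)=\langle f,\phi_t\rangle$.

2.2. *The linked plan.* We group subjects in pairs, give both members of a pair the same visits, and retain only the differences of their responses, divided by $\sqrt2$. This removes $\mu$ and preserves $\psi$. A differenced pair will be called a *unit*.

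Given a list of sites $s_1,\dots,s_K$, define $\Phi:\mathbb R^K\to H$ by $\Phi e_k=K^{-1/2}\phi_{s_k}$. The *Gram matrix* of the list is $\Phi^*\Phi$. Put $m_0=\lfloor m/2\rfloor$. To *sketch* a unit on the list, draw $k_1,\dots,k_{m_0}$ independently and uniformly from $\{1,\dots,K\}$, record the responses $Y_1,\dots,Y_{m_0}$ at the corresponding sites, and form

$$x=K^{1/2}m_0^{-1}\sum_{b=1}^{m_0}Y_b\,e_{k_b}.$$

Each unit supplies two sketches, made from separate visits. If they are $x$ and $y$, on lists with maps $\Phi$ and $\Psi$, then, given the lists,

$$E(yx^{\mathrm T})=\Psi^*\Phi.\tag{2.2}$$

Fix a large constant $L$. For each *level* $k\ge1$, put

$$\lambda=2^{-k},\quad \ell=k+L,\quad N=\Big\lfloor\frac{n}{16k^2}\Big\rfloor,\quad \gamma=\lambda+\frac1m,\quad \rho=\frac{\ell\gamma}{(N\lambda^3)^{1/2}}.\tag{2.3}$$

Call the level *active* if $\rho\le\ell^{-4}$. Since $\ell^4\rho$ increases with $k$, the active levels form an initial segment, possibly empty.

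At each active level, draw independently from $\nu$ a list of $K$ *anchors* and a list of $K'$ *satellites*, where

$$K=\lceil(\rho\lambda)^{-1}\rceil,\qquad K'=\lceil(\ell\rho^2\lambda)^{-1}\rceil.$$

Denote their maps by $\Phi$ and $\Psi$, and put $M=\Phi^*\Phi$. Allocate four fresh batches of $N$ units to the level. Each unit in batches 1 and 2 gives two sketches, $x$ and $x'$, on the anchors. Each unit in batches 3 and 4 gives a sketch $x$ on the anchors and a sketch $y$ on the satellites.

The plan uses at most $\sum_k n/(2k^2)<n$ subjects. It is determined before any response is seen.

2.3. *Estimation.* The *average truncated at $t$* of matrices $uw^{\mathrm T}$ is their average after each term with $\|u\|\|w\|>t$ has been replaced by zero. Put $\tau=\gamma(N/\lambda)^{1/2}$, and let a superscript $+$ denote the Moore–Penrose inverse. At each active level we proceed as follows.

1. Let $\widehat M$ be the symmetric part of the average of $x'x^{\mathrm T}$ over batch 1. Suppose it has $p$ eigenvalues exceeding $\lambda/4$. Divide each corresponding unit eigenvector by the square root of its eigenvalue, and let $\alpha$ be the $K\times p$ matrix with these columns. Put $Q=\lambda^{1/2}\alpha^{\mathrm T}$.
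2. Let $\lambda\widehat B$ be the symmetric part of the average of $(Qx')(Qx)^{\mathrm T}$ over batch 2, truncated at $\tau$.
3. Let $\beta$ be the average of $yx^{\mathrm T}\alpha$ over batch 3.
4. Let $\lambda\widehat S$ be the average of $(\lambda^{1/2}\beta^+y)(Qx)^{\mathrm T}$ over batch 4, truncated at $\tau$.

Let $\tilde\theta_{j}^{(k)}$ be the $j$th singular value of

$$\widehat B^{-1/2}\beta^{\mathrm T}\beta\,\widehat S\,\widehat B^{-1/2}.\tag{2.4}$$

Take it to be zero if $j>p$ or if $\widehat B$ is not positive definite. Finally, let $\hat\theta_j$ equal $\tilde\theta_j^{(k)}$ at the first active level for which $\tilde\theta^{(k)}_j\ge2\lambda$. If there is no such level, put $\hat\theta_j=0$.

The first step finds a few linear combinations of anchor values that nearly span the leading principal component scores. The other steps estimate the restriction of $\Sigma$ to that span. The error in the span affects eigenvalues only through its square, which is why a short list of anchors suffices.

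## 3. Theoretical properties.

3.1. *Main theorems.* For a random variable or vector $Z$, write $\|Z\|_q=(E\|Z\|^q)^{1/q}$. Fix $\kappa\ge1$, and assume that for all $t\in\mathscr I$ and $q\ge2$,

$$\psi(t,t)\le1,\qquad \|X(t)-\mu(t)\|_q\le\kappa q^{1/2},\qquad\|\varepsilon\|_q\le\kappa q^{1/2}.$$

We refer to these as conditions (C). After rescaling, the requirements on $X$ hold for every bounded process and every Gaussian process with bounded variance.

THEOREM 1. *Let $\delta\in(0,1)$. There are constants $L$ and $C$, depending only on $\delta$ and $\kappa$, with the following property. For all $n\ge1$ and $m\ge2$, every $(\mathscr I,\nu)$ and every model satisfying* (C), *with probability at least $1-\delta$,*

$$|\hat\theta_j-\theta_j|\le\min\{\theta_j,\ C\log^6(e/\theta_j)\,r(\theta_j)\}\qquad\text{for all }j\ge1.\tag{3.1}$$

The bound is read as zero when $\theta_j=0$. Theorem 1 is proved in Section 4.

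For lower bounds we take $\nu$ to be Lebesgue measure on $[0,1]$. They hold for any error distribution, including $\varepsilon=0$.

THEOREM 2. *There is an absolute constant $c>0$ with the following property. Let $0<\theta\le1$, and suppose that $m\le n^{1/4}$ or $\theta\ge n^{-1/2}$. For every sampling plan and every estimator $\tilde\theta$, there is a Gaussian process satisfying* (C), *with $\theta/4\le\theta_1\le\theta$, for which*

$$P\big[|\tilde\theta-\theta_1|\ge c\min\{\theta,r(\theta)\}\big]\ge\tfrac14.\tag{3.2}$$

Let $\mathcal R(n,m)$ be the infimum of those $\epsilon$ for which some plan and some estimators $\tilde\theta_j$ satisfy $P(\sup_j|\tilde\theta_j-\theta_j|>\epsilon)\le\frac15$ throughout (C).

COROLLARY. *For $\mathscr I=[0,1]$ and all $n\ge1$, $m\ge2$,*

$$c\{n^{-1/2}+(nm^2)^{-1/3}\}\le\mathcal R(n,m)\le C\{n^{-1/2}+(nm^2)^{-1/3}\log^4(nm^2)\}.\tag{3.3}$$

*The same bounds hold if only $\theta_1$ is to be estimated. The upper bound holds on every domain.*

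To obtain the upper bound, put $\theta^*=(nm^2)^{-1/3}\log^4(nm^2)$. Use the first term of the minimum in (3.1) when $\theta_j\le\theta^*$, and the second otherwise, noting that $\theta^{1/2}\log^6(e/\theta)$ is bounded on $(0,1]$. For the lower bound, apply Theorem 2 with $\theta=1$ and, if $m\le n^{1/4}$, with $\theta=(nm^2)^{-1/3}$.

3.2. *Discussion.* The first term in (1.1) is unavoidable even when entire curves are observed, as the proof of Theorem 2 shows. The second is the cost of discrete observation. The two balance at $m=1/\theta$, so a component of variance $\theta$ calls for about $1/\theta$ visits per subject.

By (3.3), uniform root-$n$ estimation is possible when $m\ge n^{1/4}\log^6n$ and impossible when $m=o(n^{1/4})$. The exponent agrees with that in [7], but its origin is different. There it comes from the bias of smoothing a curve with two derivatives. Here it comes from the constraint $\sum_j\theta_j\le1$, which allows about $1/\theta$ eigenvalues to lie near $\theta$. The rate $n^{-1/3}$ for bounded $m$ does not conflict with [7], where the eigenvalue is held fixed.

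Several questions remain open. We have not determined the correct logarithmic factors. Theorem 2 omits eigenvalues below $n^{-1/2}$ when $m>n^{1/4}$, although these do not affect (3.3). Designs that choose visits in the light of earlier responses are not covered by the lower bound. We do not treat eigenfunctions, whose values at unvisited sites cannot be recovered under (C) alone.

Our proofs draw on several known devices. The use of anchors is the Nyström method, with regularized bounds of the type in [1]. Unbiased covariance estimates from a few random coordinates appear in [6], and truncation of matrix averages in [13]. The first lower bound below is the usual calculation for a spiked covariance [14], and hiding a spike in a random matrix is familiar from query lower bounds [16]. Comparison with an erasure channel in the "less noisy" order follows Makur and Polyanskiy [11] and Polyanskiy and Wu [15]. The new ingredient in the lower bound is Lemma 1, which replaces all $m$ dependent observations on a subject by a few exactly revealed covariance entries.

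3.3. *Proof of Theorem* 2. Put $p=\lceil1/\theta\rceil$ and divide $[0,1]$ into $p$ equal cells. Let $X$ be constant on cells, with its vector of values distributed as $N\{0,\frac12(I+\Delta)\}$. We shall have $\|\Delta\|\le1$ and $\lambda_{\max}(\Delta)\ge0$. Then $X$ satisfies (C), and

$$\theta_1=\{1+\lambda_{\max}(\Delta)\}/(2p)\in[\theta/4,\theta].\tag{3.4}$$

We may condition on the visit sites and suppose that $\varepsilon=0$. It suffices to prove (3.2) separately for each term in (1.1).

*The first term.* Let $v$ be uniform on $\{-1,1\}^p$, and put $h=c_1\min\{1,(p/n)^{1/2}\}$. Compare $\Delta=0$ with $\Delta=hvv^{\mathrm T}/p$, allowing entire curves to be observed. With $v'$ an independent copy of $v$, the $\chi^2$ divergence of the mixture from the null satisfies

$$1+\chi^2=E\{1-h^2(v^{\mathrm T}v')^2/p^2\}^{-n/2}\le E\exp\{nh^2(v^{\mathrm T}v')^2/p^2\}\le(1-2nh^2/p)^{-1/2}.$$

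For small $c_1$ the total variation distance is at most $0.1$. The two values of $\theta_1$ differ by $h/(2p)\asymp\min\{\theta,(\theta/n)^{1/2}\}$, which gives the required bound. This also deals with the second term when $p$ is bounded, so from now on we assume that $p$ exceeds a large absolute constant.

*The second term.* Let $G$ be a symmetric $p\times p$ matrix with zero diagonal and other entries $\pm1$. Under the null prior, its entries above the diagonal are independent with mean zero. Under the alternative, draw $v$ as above and let these entries be conditionally independent with means $\eta v_av_b$.

There is an absolute constant $C_0$ such that, under either prior, $G$ is within $C_0p^{1/2}$ of its conditional mean in operator norm with probability at least $0.99$ ([19], Section 4.4). Take $\eta=4C_0p^{-1/2}$. On this event, $\|G\|\le5C_0p^{1/2}$. Moreover, $\lambda_{\max}(G)$ is at most $C_0p^{1/2}$ under the null and at least $2C_0p^{1/2}$ under the alternative. Put

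$$\Delta=wG,\qquad w^2=c_2\min\{p^{-1},\ m^{-2},\ p^2/(nm^2)\},\tag{3.5}$$

where $c_2$ is small. On the event just described, $\|\Delta\|\le1$, and by (3.4) the values of $\theta_1$ under the two priors are separated by a constant multiple of

$$wp^{-1/2}\asymp\min\{\theta,\ \theta^{1/2}/m,\ (\theta nm^2)^{-1/2}\}.$$

The middle term may be omitted. It is at least the third if $\theta\ge n^{-1/2}$, and at least the first if $\theta<n^{-1/2}$ and $m\le n^{1/4}$.

Consider a subject who visits a set $S$ of cells, containing $s\le m^2/2$ unordered pairs. Up to scale, the data are the output of the channel

$$\mathsf W:\ G\mapsto N(0,I+wG_S),$$

where $G_S$ is the principal submatrix. Since $mw$ is small, this channel is defined for every $G$.

We compare it with a channel $\mathsf V$. Put $z=288sw^2$. Draw $J$ with $P(J=j)=(1-z)z^j$ for $j\ge0$. Then draw $J$ pairs from $S$, uniformly with replacement, and reveal these pairs and the corresponding entries of $G$. Write $\mathrm{KL}$ for Kullback–Leibler divergence.

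LEMMA 1. *If $z\le\frac12$, then for any two distributions $\pi_1,\pi_0$ of $G$,*

$$\mathrm{KL}(\pi_1\mathsf W\,\|\,\pi_0\mathsf W)\le\mathrm{KL}(\pi_1\mathsf V\,\|\,\pi_0\mathsf V).$$

PROOF. We may assume $s\ge1$. Since

$$\mathrm{KL}(P_1\|P_0)=\int_0^1\chi^2\{P_1\,\|\,(1-t)P_1+tP_0\}\,t^{-1}dt,$$

it suffices to prove the inequality for $\chi^2$, for all $\pi_1,\pi_0$. For a set $A$ of pairs, let $D_A$ be the difference between the means of $\prod_{e\in A}G_e$ under $\pi_1$ and $\pi_0$. Thus $D_\varnothing=0$.

Under $\mathsf V$, the pairs drawn are the $j$ elements of $A$, once each, with probability $(1-z)z^jj!/s^j$. Given this outcome, the $\chi^2$ divergence is at least $D_A^2$, by the Cauchy–Schwarz inequality. Hence

$$\chi^2(\pi_1\mathsf V\|\pi_0\mathsf V)\ge\tfrac12\sum_A|A|!\,(288w^2)^{|A|}D_A^2.\tag{3.6}$$

Now put $\Delta_S=wG_S$, and let $f_G$ be the density of $N(0,I+\Delta_S)$ with respect to $N(0,I)$. Norms of functions are taken under $N(0,I)$. Let $f_1,f_0$ be the two mixtures of $f_G$, and put $g=f_1-f_0$. Since $\operatorname{tr}\Delta_S=0$ and $\|\Delta_S\|_{\rm HS}^2\le1/288$,

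$$\|1/f_G\|_2^2=\det(I+\Delta_S)^{3/2}\det(I+3\Delta_S)^{-1/2}\le4.$$

Jensen's inequality gives $\|1/f_0\|_2\le2$. Therefore

$$\chi^2(\pi_1\mathsf W\|\pi_0\mathsf W)=\|g^2/f_0\|_1\le2\|g\|_4^2.$$

In terms of the Hermite tensors $H_{2k}$, we have $f_G=\sum_k(2^kk!)^{-1}\langle\Delta_S^{\otimes k},H_{2k}\rangle$. For any tensor $Z$,

$$\|\langle Z,H_{2k}\rangle\|_2^2\le(2k)!\,\|Z\|_{\rm HS}^2\le(2^kk!)^2\|Z\|^2_{\rm HS}.$$

Hence the component $g_{2k}$ of $g$ of degree $2k$ satisfies

$$\|g_{2k}\|_2^2\le(2w^2)^k\sum_{e_1,\dots,e_k}D^2_{A(e_1,\dots,e_k)},$$

where $A(e_1,\dots,e_k)$ is the set of pairs that occur an odd number of times.

A given $A$ of size $j$ arises from at most $s^{k-j}k!/(k-j)!$ sequences, as we see by placing one copy of each element of $A$ and filling the other positions arbitrarily. Gaussian hypercontractivity gives $\|g\|_4^2\le\sum_k9^k\|g_{2k}\|_2^2$. Summing over $k$,

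$$\chi^2(\pi_1\mathsf W\|\pi_0\mathsf W)\le2\sum_A\frac{|A|!\,(18w^2)^{|A|}}{(1-18sw^2)^{|A|+1}}D_A^2\le4\sum_A|A|!\,(36w^2)^{|A|}D_A^2.$$

This does not exceed the right-hand side of (3.6), because $8^{j}/2\ge4$ for $j\ge1$. □

Subjects are independent given $G$. Apply the chain rule for KL, and use Lemma 1 with the two posterior distributions of $G$ given all outputs but one. This shows that replacing one subject's channel by $\mathsf V$ cannot decrease the divergence between the alternative and null distributions of the data. Make this replacement for each subject in turn.

In the resulting experiment we see the entries of $G$ on a random graph $\mathcal E$, independent of $G$. The graph has at most $J=\sum_iJ_i$ edges, where

$$EJ\le288nm^2w^2\le288c_2p^2,\qquad\operatorname{var}J\le2EJ.$$

Given $\mathcal E$, the divergence of the alternative from the null satisfies

$$1+\chi^2=E\prod_{\{a,b\}\in\mathcal E}(1+\eta^2v_av_bv'_av'_b)=\sum_{A}\eta^{2|A|},$$

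the sum being over edge sets $A\subseteq\mathcal E$ in which every degree is even. Each such set is an edge-disjoint union of cycles. The number of cycles of length $k$ is at most the trace of the $k$th power of the adjacency matrix, and so at most $(2J)^{k/2}$. Thus, given $\mathcal E$,

$$\mathrm{KL}\le\log(1+\chi^2)\le\min\Big\{J,\ \sum_{k\ge3}(2\eta^4J)^{k/2}\Big\}.$$

Put $J_0=1/(200\eta^4)$, which is an absolute constant multiple of $p^2$. If $J\le J_0$, the series is less than $0.002$. For small $c_2$ we have $EJ\le J_0/1000$, and therefore

$$E\{J1(J>J_0)\}\le4\operatorname{var}(J)/J_0\le0.008.$$

The divergence in the original experiment is consequently at most $0.01$. By Pinsker's inequality, the total variation distance is at most $0.1$.

Any test between the priors therefore has error probabilities summing to at least $0.9$. Consider the test that compares $\tilde\theta$ with the midpoint of the gap between the two sets of values of $\theta_1$. The exceptional matrices $G$ contribute at most $0.02$ to the sum. Hence, for some nonexceptional $G$, the estimator errs by at least half the gap with probability at least $\frac14$. □

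3.4. *The conventional plans.* Our last theorem shows that a good plan must both share sites between subjects and use many distinct sites.

THEOREM 3. *Let $\tilde\theta$ be any estimator.*

(a) *If, almost surely, no site is visited by two different subjects, then $P(|\tilde\theta-\theta_1|\ge\frac13)\ge\frac14$ for some process satisfying* (C).

(b) *If at most $D$ distinct sites are visited in all, then $P(|\tilde\theta-\theta_1|\ge cD^{-1/2})\ge\frac14$ for some process satisfying* (C).

Part (a) applies to independent, continuously distributed times, whatever the values of $n$ and $m$. Part (b) applies with $D=m$ to a common grid, whether fixed or random.

PROOF. Divide $[0,1]$ into $p\ge3$ equal cells. Take $p$ so large that, with probability at least $0.99$, distinct visited sites lie in distinct cells. Let $\xi_i$ be independent random signs.

For (a), compare two models. In the first, the values of each $X_i$ on the cells are independent random signs, so that $\theta_1=1/p$. In the second, $X_i=\xi_iv_a$ on cell $a$, so that $\theta_1=1$. Give $v$ the uniform prior on $\{-1,1\}^p$. On the event above, the data have the same distribution in both models.

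For (b), let $X_i=\xi_iv_a$ on cell $a$, where now the prior makes the $v_a$ independent Bernoulli variables, with mean either $\frac12$ or $\frac12+c_3D^{-1/2}$. The data depend on at most $D$ of these variables, so the total variation distance is at most $0.1$ for small $c_3$. Under either prior, $\theta_1=p^{-1}\sum_av_a$ converges in probability to the prior mean as $p\to\infty$. The testing argument of Section 3.3 completes both parts. □

## 4. Proof of Theorem 1.

Units satisfy (C) with $\mu=0$ and with $\sqrt2\kappa$ in place of $\kappa$. Until Step (vi) we fix an active level. Constants $c$ and $C$ depend only on $\kappa$, and not on $L$.

We call a quantity *small* if it can be made less than any prescribed constant by choosing $L$ large. Since $\rho\le\ell^{-4}$, this applies to $\ell^{-1}$, $\ell\rho$ and $\rho^{1/2}\log(1/\rho)$. We call an event *likely* if its probability is at least $1-Ce^{-\ell}$. Only a bounded number of likely events are used at each level, and we work on their intersection. Bounds for each batch are obtained conditionally on the lists and on earlier batches.

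*Step* (i): *Concentration and perturbation lemmas.* We use the following form of the matrix Bernstein inequality ([18], Theorem 7.3.1; see [12] for Hilbert spaces). Let $\bar Z$ be the average of $N$ independent copies of an operator $Z$. Suppose that

$$\|Z\|\le b,\qquad\max(\|EZZ^*\|,\|EZ^*Z\|)\le v,\qquad E\|Z\|_{\rm HS}^2\le dv,$$

where $d\ge1$. Then for $z\ge1$, with probability at least $1-Cde^{-z}$,

$$\|\bar Z-EZ\|\le C\{(vz/N)^{1/2}+bz/N\}.\tag{4.1}$$

Call a matrix $P$ *tame*, for a list with Gram matrix $M_0$, if $P(M_0+\lambda I)P^{\mathrm T}\preceq C\lambda I$. In particular, a tame matrix has bounded norm.

LEMMA 2. *Let $x$ and $y$ be the two sketches of a unit, with $x$ on the anchors and $y$ on a list of length $K_0$. Let $u=Py$ and $w=Qx$, where $P$ and $Q$ are fixed tame matrices. Suppose both ranks are at most $Ca/\lambda$, where $a\ge1$, and let $d\ge1$ bound the smaller rank. It is likely that the average of $uw^{\mathrm T}$ over a batch, truncated at $\tau a^{1/2}$, is within*

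$$C\lambda\rho\,a^{1/2}(1+\ell^{-1}\log d)\tag{4.2}$$

*of $E(uw^{\mathrm T})$ in operator norm. The same is true without truncation if*

$$K_0\max_k\|Pe_k\|^2\le Ca/\lambda,\tag{4.3}$$

*and in particular if $K_0\le Ca/\lambda$.*

PROOF. Let $s_k$ denote the sites on the list of $y$. Put $\bar y=E(y\mid X)$, which has entries $K_0^{-1/2}X(s_k)$. For any matrix $P$,

$$\Gamma_P:=E(\|Py\|^2\mid X)\le\|P\bar y\|^2+m_0^{-1}\sum_k\|Pe_k\|^2\{X(s_k)^2+E\varepsilon^2\}.$$

The analogous bound holds for $\Gamma_Q=E(\|Qx\|^2\mid X)$. By Minkowski's inequality,

$$\|\Gamma_Q\|_q\le Cq(\|Q\|^2+\|Q\|_{\rm HS}^2/m)\le Cq\,a\gamma/\lambda.$$

For a unit vector $f$, tameness gives $E\Gamma_{f^{\mathrm T}P}\le C\gamma$ and $\|\Gamma_{f^{\mathrm T}P}\|_2\le C$. The sketches are independent given $X$, and $\gamma\ge e^{-\ell}$. Hence, by Hölder's inequality,

$$E\{\|w\|^2(f^{\mathrm T}u)^2\}\le\|\Gamma_Q\|_\ell\,\|\Gamma_{f^{\mathrm T}P}\|_1^{1-2/\ell}\|\Gamma_{f^{\mathrm T}P}\|_2^{2/\ell}\le C\ell a\gamma^2/\lambda=:v.$$

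The same holds with $u$ and $w$ interchanged. Taking traces gives $E(\|u\|^2\|w\|^2)\le dv$.

Truncation at $t$ causes a bias of at most $v/t$. Indeed, for unit vectors $f$ and $f'$,

$$E\{|f^{\mathrm T}u|\,|f'^{\mathrm T}w|\,1(\|u\|\|w\|>t)\}\le t^{-1}E(|f^{\mathrm T}u|\,\|w\|\cdot|f'^{\mathrm T}w|\,\|u\|)\le v/t.$$

Now apply (4.1) with $b=t=\tau a^{1/2}$ and $z=\ell+\log d$. By (2.3), each of $v/t$, $(v\ell/N)^{1/2}$ and $t\ell/N$ is at most $C\lambda\rho a^{1/2}$. This proves (4.2).

For the last assertion, apply the Marcinkiewicz–Zygmund inequality for vectors to $P(y-\bar y)$, conditionally on $X$. Its constant is of order $q^{1/2}$, so under (4.3),

$$\|Py\|_q\le Cq\{\|P\|+(K_0/m)^{1/2}\max_k\|Pe_k\|\}\le Cq(a\gamma/\lambda)^{1/2}.$$

Likewise $\|Qx\|_q\le Cq\{\gamma/(\rho\lambda)\}^{1/2}$, since $K\le2/(\rho\lambda)$.

Take $q=\ell+\log N$. By Markov's inequality it is likely that, for all $N$ units,

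$$\|u\|\|w\|\le Cq^2(\gamma/\lambda)(a/\rho)^{1/2}.$$

By (2.3), $q\le C\{\ell+\log(1/\rho)\}$, and so $q^2\le C\rho^{-1/2}$. On the other hand, $\tau=\ell\gamma^2/(\rho\lambda^2)\ge\ell\gamma/(\rho\lambda)$. Thus no term is truncated when $L$ is large. □

The next lemma is a relative form of the Davis–Kahan bound.

LEMMA 3. *Let $A\succeq0$ and $\widehat A$ be compact self-adjoint operators. Put*

$$D=(A+\lambda I)^{-1/2}(\widehat A-A)(A+\lambda I)^{-1/2},$$

*and suppose $\|D\|\le\frac1{20}$. Let $s\in\{\lambda,\lambda/2\}$. Let $U$ be the spectral projection of $A$ for $[s,\infty)$, and $\Pi$ that of $\widehat A$ for $(-\infty,s/2]$. Then*

$$\|(A+\lambda I)^{1/2}\Pi\|^2\le2\lambda,\qquad\|\Pi U\|\le C\|DU\|.$$

PROOF. We have $\widehat A+\lambda I\succeq\frac{19}{20}(A+\lambda I)$. This gives the first bound, and also $\|\widehat A\Pi\|\le s/2$. With $A^{-1}$ taken on the range of $U$,

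$$\Pi U=(\widehat A\Pi)(\Pi U)(A^{-1}U)-\Pi(A+\lambda I)^{1/2}(DU)(A+\lambda I)^{1/2}A^{-1}U.$$

The first term has norm at most $\frac12\|\Pi U\|$, and the second at most $C\|DU\|$. □

*Step* (ii): *The lists and the first batch.* Apply (4.1) to $Z=f\otimes f$, where $f=(\Sigma+\lambda I)^{-1/2}\phi_t$ and $t$ has distribution $\nu$. We may take $b=v=d=1/\lambda$ and $z=2\ell$. With sample sizes $K$ and $K'$, it is likely that

$$\pm(\Phi\Phi^*-\Sigma)\preceq C(\ell\rho)^{1/2}(\Sigma+\lambda I),\qquad\pm(\Psi\Psi^*-\Sigma)\preceq C\ell\rho\,(\Sigma+\lambda I).\tag{4.4}$$

Let $W$ be the spectral projection of $M$ for $[\lambda/2,\infty)$. Its rank is at most $2/\lambda$, since $\operatorname{tr}M\le1$. Put

$$P=\lambda^{1/2}(M+\lambda I)^{-1/2},\qquad D=\lambda^{-1}P(\widehat M-M)P.$$

Both $P$ and $WP$ are tame. Apply Lemma 2 with $a=1/\rho$, without truncation, to the averages of $x'x^{\mathrm T}$ and of $xx'^{\mathrm T}$. It is likely that

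$$\|D\|\le C\rho^{1/2}\log(1/\rho),\qquad\|DW\|\le C\rho^{1/2}.\tag{4.5}$$

Since $\|D\|$ is small, $M$ has at least $p$ eigenvalues above $\lambda/6$. Hence $p\le6/\lambda$. By construction, $\alpha^{\mathrm T}\widehat M\alpha=I$ and $\|\alpha\|\le2\lambda^{-1/2}$. It follows that $\alpha^{\mathrm T}(M+\lambda I)\alpha\preceq CI$, so $Q=\lambda^{1/2}\alpha^{\mathrm T}$ is tame. It follows also that $B=\alpha^{\mathrm T}M\alpha$ satisfies

$$\|B-I\|\le C\|D\|\le\tfrac12.\tag{4.6}$$

*Step* (iii): *The trial space.* Let $V\subseteq H$ be the range of $\Phi\alpha$, and let $\Pi_V$ be the projection onto $V$. Let $U$ be the spectral projection of $\Sigma$ for $[\lambda,\infty)$. Let $\Pi_1$ be that of $\Phi\Phi^*$ for $(-\infty,\lambda/2]$, and $\Pi_2$ that of $\widehat M$ for $(-\infty,\lambda/4]$. Lemma 3, with (4.4) and (4.5), gives

$$\|\Pi_1U\|\le C(\ell\rho)^{1/2},\qquad\|\Pi_2W\|\le C\rho^{1/2},\qquad\|\Phi\Pi_2\|^2\le2\lambda.\tag{4.7}$$

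A unit vector $f$ in the range of $U$ can be written as $\Pi_1f+\Phi g$, where $g=Wg$ and $\|g\|^2\le2/\lambda$. Since $\Phi(I-\Pi_2)g\in V$, the bounds (4.7) show that $\|f-\Pi_Vf\|^2\le C\ell\rho$.

Let $\theta_j^V$ be the eigenvalues of $\Pi_V\Sigma\Pi_V$, which are also those of $\Sigma^{1/2}\Pi_V\Sigma^{1/2}$. The min–max principle, applied with the span of the first $j$ eigenvectors of $\Sigma$, gives

$$\theta_j^V\le\theta_j\ \text{ for all }j,\qquad\theta_j^V\ge(1-C\ell\rho)\theta_j\ \text{ if }\theta_j\ge\lambda.\tag{4.8}$$

If $p=0$, then (4.8) already gives (4.12) below. We therefore assume $p\ge1$.

Put $A=(\Phi\alpha)^*\Sigma\,\Phi\alpha$. Then $\theta_1^V,\dots,\theta_p^V$ are the eigenvalues of $B^{-1/2}AB^{-1/2}$. For a unit vector $f\in\mathbb R^p$,

$$\|M\alpha f\|\ge f^{\mathrm T}Bf/\|\alpha f\|\ge\lambda^{1/2}/4.$$

By (4.4), for a small $\epsilon$,

$$A\succeq(1-\epsilon)\alpha^{\mathrm T}M^2\alpha-\epsilon\lambda B\succeq c\lambda I.$$

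Define $R=\Psi^*\Phi\alpha$. The second part of (4.4), with (4.6), now gives

$$(1-C\ell\rho)A\preceq R^{\mathrm T}R\preceq(1+C\ell\rho)A,\qquad R^{\mathrm T}R\succeq c\lambda I.\tag{4.9}$$

*Step* (iv): *The third batch.* We first need a criterion for tameness on the satellites. By (4.7), $\|(I-\Pi_V)\Phi\|^2\le2\lambda$. By (4.4), $\Psi\Psi^*\preceq C(\Phi\Phi^*+\lambda I)$. Hence $\|(I-\Pi_V)\Psi\|^2\le C\lambda$. Since

$$\Psi^*=RB^{-1}(\Phi\alpha)^*+\Psi^*(I-\Pi_V),$$

a matrix $P$ is tame for the satellites whenever

$$\|P\|\le C\quad\text{and}\quad\|PR\|\le C\lambda^{1/2}.\tag{4.10}$$

By (2.2), the conditional mean of $\beta$ is $R$. Write

$$\beta=R(I+F)+\Xi,\qquad F=R^+(\beta-R),\qquad\Xi=(I-RR^+)\beta.$$

To bound $F$, take $P=\lambda^{1/2}R^+$, which satisfies (4.10). We have $\|R^{\mathrm T}e_k\|^2\le C/K'$, because $\|\Phi\alpha\|\le C$ and $\|\phi_t\|\le1$. By (4.9), it follows that $K'\|Pe_k\|^2\le C/\lambda$. Thus Lemma 2 applies without truncation, with $a=1$.

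To bound $\Xi$, take $P=I-RR^+$, which also satisfies (4.10). Here Lemma 2 applies without truncation with $a=1/(\ell\rho^2)$, since $K'\le2a/\lambda$.

In both cases we may take $d=6/\lambda$. It is therefore likely that

$$\|F\|\le C\rho,\qquad\|\Xi\|\le C(\lambda/\ell)^{1/2}.\tag{4.11}$$

*Step* (v): *The remaining batches.* Since $R^{\mathrm T}\Xi=0$,

$$\beta^{\mathrm T}\beta\succeq(I+F)^{\mathrm T}R^{\mathrm T}R(I+F)\succeq c\lambda I.$$

Thus $\|\beta^+\|\le C\lambda^{-1/2}$. By (4.11), the matrix

$$S=\beta^+R=(I-\beta^+\Xi)(I+F)^{-1}$$

satisfies $\|S-I\|\le\frac12$. In particular, $\lambda^{1/2}\beta^+$ satisfies (4.10). Apply Lemma 2 to batches 2 and 4, with truncation and with $a=1$. It is likely that

$$\|\widehat B-B\|\le C\rho,\qquad\|\widehat S-S\|\le C\rho.$$

The term $\Xi$ cancels exactly from the estimator, because

$$\beta^{\mathrm T}\beta S=\beta^{\mathrm T}R=(I+F)^{\mathrm T}R^{\mathrm T}R.$$

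Hence the matrix (2.4) equals

$$\big\{\widehat B^{-1/2}(I+F)^{\mathrm T}B^{1/2}\big\}\ \big\{B^{-1/2}R^{\mathrm T}RB^{-1/2}\big\}\ \big\{B^{1/2}S^{-1}\widehat S\,\widehat B^{-1/2}\big\}.$$

All singular values of the two outer factors lie within $C\rho$ of $1$. They therefore alter each singular value of the middle factor by a proportion of at most $C\rho$. Combining this with (4.8) and (4.9), we obtain

$$\tilde\theta_j^{(k)}\le(1+C\ell\rho)\theta_j\ \text{ for all }j,\qquad\tilde\theta_j^{(k)}\ge(1-C\ell\rho)\theta_j\ \text{ if }\theta_j\ge\lambda.\tag{4.12}$$

*Step* (vi): *Combining the levels.* The probability that (4.12) fails at some active level is at most $C\sum_ke^{-k-L}$. Choose $L$ so large that this is at most $\delta$, that the preceding smallness requirements hold, and that $C\ell\rho\le\frac12$ in (4.12). From now on constants may depend on $L$.

Suppose first that $\hat\theta_j$ is selected at level $k$. By (4.12), $\theta_j\ge\lambda$. Also $\theta_j\le8\lambda$: this is trivial if $k=1$, and otherwise it holds because level $k-1$ was not selected. Since $N\ge n/(32k^2)$ at an active level,

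$$|\hat\theta_j-\theta_j|\le C\ell\rho\,\theta_j\le C\ell^3\gamma(n\lambda)^{-1/2}\le C\log^3(e/\theta_j)\,r(\theta_j).$$

By (4.12) the error is also at most $\theta_j/2$. Thus (3.1) holds.

Suppose instead that no level is selected, so that the error equals $\theta_j$. Let $k$ be the first inactive level. As before, $\theta_j\le8\lambda$. By (2.3), inactivity implies $n\lambda^3\le C\ell^{12}\gamma^2$, including when $N=0$. Thus the function

$$\theta\mapsto\log^6(e/\theta)\,r(\theta)/\theta$$

is at least $c$ at $\theta=\lambda$. It is decreasing on $(0,1]$, and it changes by a bounded factor when $\theta$ is doubled. If $\theta_j>0$, it follows that $\theta_j\le C\log^6(e/\theta_j)\,r(\theta_j)$, and (3.1) holds in this case too. □
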